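\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\Tbb}{{\mathbb{T}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cY}{{\mathscr Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vol}{Vol}

\title[A short proof of Aluffi's multidegree formula]
{A short proof of Aluffi's formula for the multidegrees of monomial rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

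\begin{abstract}
Aluffi expressed the multidegrees of a rational map given by monomials in a set of
divisors as an integral over a Newton polyhedron. We prove his formula by observing
that its two sides obey the same recursion on the faces of the polyhedron. The argument
works in the Chow group of an arbitrary variety and requires only that the divisors
intersect properly. It uses neither Segre classes nor principalization.
\end{abstract}

\maketitle

%%%

\section{Introduction}\label{intro}

\subsection{}
Let $V$ be a variety of dimension $d$ over an algebraically closed field $\Bbbk$, and let
$\Gamma\subseteq V\times\Pbb^N$ be the closed graph of a rational map
$\varphi:V\dashrightarrow\Pbb^N$. Write $H$ for the hyperplane class of $\Pbb^N$ and for
its pull-backs. The {\em multidegree class\/} $G\in A_*V$ of $\varphi$ is the push-forward
of $(1-H)^{-1}\cap[\Gamma]$. If $V$ is projective, with hyperplane class $h$, the degrees
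of the components of $G$ are the {\em multidegrees\/}
$\gamma_\ell=h^{d-\ell}\cdot H^\ell\cdot\Gamma$, and we set
$\gamma_\varphi(t)=\sum_\ell\gamma_\ell t^\ell$. Aluffi \cite{Amult} computed these
invariants for monomial maps, and the purpose of this note is to give a short proof of his
result.

Let $s_1,\dots,s_n$ be nonzero sections of line bundles $\cL_1,\dots,\cL_n$ on $V$, with
divisors $X_1,\dots,X_n$. We assume that these {\em intersect properly:\/}
\begin{equation}\label{proper}
\codim_V\bigcap_{j\in J}X_j\ \ge\ |J|\qquad\text{for all }J\subseteq\{1,\dots,n\},
\tag{$*$}
\end{equation}
empty intersections being allowed. Let $m_0,\dots,m_N\in\Zbb^n_{\ge0}$ be exponent vectors
for which the bundles $\bigotimes_j\cL_j^{\otimes m_{ij}}$ are all identified with one line
bundle $\cL$, and let
\[
\varphi=(s^{m_0}:\dots:s^{m_N}),\qquad s^{m_i}=s_1^{m_{i1}}\cdots s_n^{m_{in}}.
\]
Put $v_i=m_i-m_N$. The {\em Newton outer region\/} of $\varphi$ is the polyhedron
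\[
N_\varphi=\conv(v_0,\dots,v_N)+\Rbb^n_{\ge0}.
\]
We abbreviate $a_1X_1+\dots+a_nX_n$ to $a\cdot X$.

\begin{theorem}[{\cite[Theorems~1.1 and~2.3]{Amult}}]\label{main1}
In $A_*V$ we have
\begin{equation}\label{eq:class}
G=\int_{N_\varphi}\frac{n!\,X_1\cdots X_n\,da_1\cdots da_n}{(1+a\cdot X)^{n+1}}.
\end{equation}
Consequently, if $V$ is projective,
\begin{equation}\label{eq:poly}
\gamma_\varphi(t)=\int_{N_\varphi}
\frac{n!\,X_1\cdots X_n\,t^nh^{d+1}\,da_1\cdots da_n}{(h+(a\cdot X)\,t)^{n+1}}.
\end{equation}
\end{theorem}

\begin{remark}\label{meaning}
(i) In \eqref{eq:class}, the $X_j$ are at first small positive real numbers. The integral
is then a rational function with an expansion in $\Zbb[[X_1,\dots,X_n]]$
(Lemma~\ref{integral}). This series is applied to $[V]$, with $X_j$ acting as $c_1(\cL_j)$.
In \eqref{eq:poly} one expands in powers of $t$ and reads the coefficient of $t^\ell$ as an
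intersection number, equal to $0$ for $\ell>d$.

(ii) The transversality hypothesis of \cite{Amult} is worded differently. We check in
\S\ref{hyp} that \eqref{proper} is no more restrictive.
\end{remark}

\subsection{}\label{recursion}
The proof rests on a recursion, which we now describe. Every (nonempty) face of
$N_\varphi$ has the form
\begin{equation}\label{eq:shape}
F=\conv(\text{some of the }v_i)+\sum_{j\in I(F)}\Rbb_{\ge0}\,e_j,
\end{equation}
where $e_1,\dots,e_n$ is the standard basis and $I(F)\subseteq\{1,\dots,n\}$. For any
polyhedron of this form we have $|I(F)|\le\dim F$, and we set
\[
\eps_F=\begin{cases}
\prod_{j\notin I(F)}X_j&\text{if }|I(F)|=\dim F,\\
0&\text{if }|I(F)|<\dim F.
\end{cases}
\]
Let $\Lambda_F$ be the lattice of integer vectors parallel to $F$. For a lattice point
$v\in F$ and a facet $F'$ of $F$, let $\delta(v,F')\ge0$ be the lattice distance from $v$
to the affine span of $F'$, measured with respect to $\Lambda_F$. We will show that each
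side of \eqref{eq:class} is the member $g_{N_\varphi}$ of a family of classes $g_F\in A_*V$,
indexed by the faces of $N_\varphi$, such that
\begin{equation}\label{eq:rec}
g_F=\eps_F\cap[V]+\sum_{F'\text{ facet of }F}\delta(v_i,F')\,g_{F'}
\qquad\text{whenever }v_i\in F.
\end{equation}
Every face contains some $v_i$, and the sum is empty if $F$ is a vertex. By induction on
$\dim F$, there is therefore at most one such family.

\begin{example}
In \cite[Example~1.3]{Amult}, $V=\Pbb^2$, the curves $X_1,X_2,X_3$ have degrees $1,2,3$,
and $v_0=(-3,0,1)$, $v_1=(-1,-1,1)$, $v_2=0$. The facets of $N_\varphi$ that miss $v_2$ lie
in the planes $a_1=-3$, $a_2=-1$, $a_1+2a_2=-3$, at distances $3,1,3$ from $v_2$. The first
two are quadrants, with classes $X_1$ and $X_2$. The third is a half-strip of lattice
width~$1$, and a second use of \eqref{eq:rec} shows that its class is $X_1X_2$. Thus
$G=1+3X_1+X_2+3X_1X_2$ and $\gamma_\varphi(t)=1+5t+6t^2$.
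\end{example}

Aluffi's formula in terms of volumes follows as well. Call an $n$-dimensional polyhedron
$T$ of the form \eqref{eq:shape} a {\em simplex of rank\/} $\rk T=n-|I(T)|$ if it is spanned
by $\rk T+1$ of the points $v_i$ and the directions $e_j$, $j\in I(T)$. Let $\Vol(T)$ be the
normalized volume of its projection along these directions, and let
$X_T=\prod_{j\notin I(T)}X_j$.

\begin{theorem}[{\cite[Theorem~1.4]{Amult}}]\label{main2}
For any triangulation of $N_\varphi$ into such simplices,
$G=\sum_T\Vol(T)\,X_T\cap[V]$. If $V$ is projective, then
\[
\gamma_\varphi(t)=\sum_T\Vol(T)\,(h^{d-\rk T}\cdot X_T)\,t^{\rk T}.
\]
\end{theorem}

\subsection{}
In \cite{Amult}, Theorem~\ref{main1} is deduced from the main result of \cite{Asegre}, a
formula for the Segre class of a monomial scheme. That formula is proved by principalizing
the scheme with the algorithm of Goward \cite{Goward} and Harris \cite{Harris}, and by
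matching the simplices of two specially built triangulations across each blow-up. For
subschemes of complex projective space, a numerical version is also obtained in \cite{ANO}
from the Kaveh--Khovanskii theorem on Newton--Okounkov bodies. Our proof replaces all of
this by two one-variable integrals, the divisor of a character on a toric variety, and a
dimension count. The point is that although $V$ carries no torus action, the bundle
$\cL_1\oplus\dots\oplus\cL_n$ does.

The individual ideas are familiar. Cutting a polytope into pyramids is a classical way to
see that the degree of a toric variety is a volume, and Lasserre \cite{Lasserre} uses the
same kind of recursion for integrals of homogeneous functions. Computing on the total space
of a bundle and pulling back by a section is the usual method for degeneracy loci
\cite[Chapter~14]{IT}; similarly, Molcho and Ranganathan \cite{MR} treat monomial schemes as
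pull-backs from an Artin fan. Closely related computations on the toric side are Brion's
description of equivariant multiplicities as volumes \cite{Brion}, the
Bernstein--Kouchnirenko theorem for complete toric bundles of Hofscheier, Khovanskii and
Monin \cite{HKM}, and Li's identification of adjoint polynomials with multidegrees of toric
ideals \cite{Li}. None of these results is used below. What we contribute is the direct
derivation of Aluffi's theorem from \eqref{eq:rec}, under hypothesis~\eqref{proper}.

%%%

\section{Proof of Theorem~\ref{main1}}\label{pf1}

\subsection{}\label{sec:integral}
We begin with the integral. Let the $X_j$ be positive real numbers, so small that
$1+v_i\cdot X>0$ for all $i$. For a polyhedron $F$ of the form \eqref{eq:shape} and of
dimension $k$, set
\[
R_F=X_1\cdots X_n\int_F\frac{k!\,da}{(1+a\cdot X)^{k+1}},
\]
where $da$ gives $\Lambda_F$ covolume $1$ (a point has mass $1$). The right-hand side of
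\eqref{eq:class} is $R_{N_\varphi}$.

\begin{lemma}\label{integral}
If $v=v_i\in F$, then
\[
(1+v\cdot X)\,R_F=\eps_F+\sum_{F'\text{ facet of }F}\delta(v,F')\,R_{F'}.
\]
In particular, $R_F$ is a polynomial in $\Zbb[X_1,\dots,X_n]$ divided by a product of
factors $1+v_i\cdot X$.
\end{lemma}

\begin{proof}
A ray from $v$ into $F$ either stays in $F$ or leaves through a facet that misses~$v$. Up
to measure zero, $F$ is therefore the disjoint union of the cone
$v+\sum_{j\in I(F)}\Rbb_{\ge0}e_j$ and the pyramids with apex $v$ over these facets. Put
$\alpha=1+v\cdot X$.

The cone has measure zero if $|I(F)|<k$. If $|I(F)|=k$, the formula
$\int_0^\infty q\,(c+uX_j)^{-q-1}du=c^{-q}/X_j$, used once in each direction, shows that it
contributes $X_1\cdots X_n/(\alpha\prod_{j\in I(F)}X_j)$ to $R_F$. In both cases the
contribution is $\eps_F/\alpha$.

On the pyramid over $F'$, write $a=(1-\lambda)v+\lambda b$ with $b\in F'$ and
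$0\le\lambda\le1$. Then $da=\delta(v,F')\,\lambda^{k-1}d\lambda\,db$. With
$\beta=1+b\cdot X$,
\[
\int_0^1\frac{k\lambda^{k-1}\,d\lambda}{((1-\lambda)\alpha+\lambda\beta)^{k+1}}
=\frac1\alpha\left[\frac{\lambda^k}{((1-\lambda)\alpha+\lambda\beta)^k}\right]_0^1
=\frac1{\alpha\beta^k},
\]
so the pyramid contributes $\delta(v,F')R_{F'}/\alpha$. This proves the identity, since
$\delta(v,F')=0$ for the facets through $v$. The facets of $F$ are again of the form
\eqref{eq:shape}, so convergence and the last assertion follow by induction on $k$.
\end{proof}

Now let $X_j$ act as $c_1(\cL_j)$. Then $v_i\cdot X$ acts as
$c_1(\cL)-c_1(\cL)=0$, and Lemma~\ref{integral} says that {\em the classes $R_F\cap[V]$
satisfy \eqref{eq:rec}.}

\subsection{}\label{sec:toric}
Let $\Tbb\subseteq\Abb^n$ be the standard torus, with coordinates $x_1,\dots,x_n$, and let
$Y\supseteq\Tbb$ be the toric variety of the normal fan of $N_\varphi$. This fan subdivides
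the positive orthant, and $Y$ has one chart
$\Spec\Bbbk[\Zbb^n\cap\Rbb_{\ge0}(N_\varphi-v)]$ for each vertex $v$ of $N_\varphi$. We use
three textbook facts; see \cite[\S\S2.4, 3.1, 3.3]{Toric}, or \cite{Danilov} for an
arbitrary ground field.
\begin{itemize}
\item[(a)] The map $(x_1,\dots,x_n):Y\to\Abb^n$ is a proper equivariant morphism, and an
isomorphism over $\Tbb$. The map $(x^{m_0}:\dots:x^{m_N})$ extends to a morphism
$(y_0:\dots:y_N):Y\to\Pbb^N$, with $y_i=x^{v_i-v}$ on the chart of $v$.
\item[(b)] Each face $F$ of $N_\varphi$ determines an orbit closure $Y_F\subseteq Y$, which
is a toric variety with character lattice $\Lambda_F$; and $Y_{N_\varphi}=Y$. On $Y_F$, the
function $x_j$ is the character $e_j$ if $j\in I(F)$, and is zero otherwise.
\item[(c)] If $v_i\in F$, then $y_i$ is not identically zero on $Y_F$, and its divisor
there is $\sum_{F'}\delta(v_i,F')[Y_{F'}]$, summed over the facets of $F$.
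\end{itemize}
Fact (c) is the formula for the order of the character $x^{v_i-v}$ along $Y_{F'}$, for $v$
a vertex of $F'$.

\subsection{}\label{sec:bundle}
Let $E$ be the total space of $\cL_1\oplus\dots\oplus\cL_n$. It is glued from pieces
$U\times\Abb^n$, for $U$ open in $V$, by transition functions with values in $\Tbb$. Glue
the pieces $U\times Y$ and $U\times Y_F$ by the same functions. We obtain a variety $\cY$,
subvarieties $\cY_F$ of dimension $d+\dim F$, and a proper birational morphism
$p:\cY\to E$.

The monomials $x^{m_i}$ in the fiber coordinates of $E$ are sections of the pull-back of
$\cL$, so they define a rational map $\psi:\cY\dashrightarrow\Pbb^N$. On $U\times Y$ it is
$(u_0y_0:\dots:u_Ny_N)$ for some units $u_i$ on $U$; hence $\psi$ is a morphism. Pulling
back the $i$-th coordinate hyperplane and using (c), we get
\begin{equation}\label{eq:H}
H\cap[\cY_F]=\sum_{F'}\delta(v_i,F')\,[\cY_{F'}]\qquad\text{if }v_i\in F.
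\end{equation}
By (b), $p$ maps $\cY_F$ into the subbundle of $E$ defined by $x_j=0$ for $j\notin I(F)$.
If $|I(F)|<\dim F$, this subbundle has smaller dimension than $\cY_F$. If $|I(F)|=\dim F$,
then the $e_j$ with $j\in I(F)$ form a basis of $\Lambda_F$, so $\cY_F$ maps birationally
onto the subbundle. In both cases
\begin{equation}\label{eq:p}
p_*[\cY_F]=\eps_F\cap[E].
\end{equation}

We return to $V$ through the section $s=(s_1,\dots,s_n):V\to E$. Let $W=p^{-1}(s(V))$, with
its proper projection $\pi:W\to V$. The Gysin maps $s^!:A_k\cY\to A_{k-n}W$ and
$s^*:A_kE\to A_{k-n}V$ commute with Chern classes, and satisfy $\pi_*s^!=s^*p_*$ and
$s^*[E]=[V]$ \cite[Theorem~6.2(a), Proposition~6.3, Corollary~6.5]{IT}. Define
\[
G_F=\pi_*\bigl((1-H)^{-1}\cap s^![\cY_F]\bigr)\in A_*V.
\]

\begin{lemma}\label{geometry}
The classes $G_F$ satisfy \eqref{eq:rec}.
\end{lemma}

\begin{proof}
Since $(1-H)^{-1}=1+(1-H)^{-1}H$, we have
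\[
G_F=s^*p_*[\cY_F]+\pi_*\bigl((1-H)^{-1}\cap s^!(H\cap[\cY_F])\bigr).
\]
Substitute \eqref{eq:p} in the first term and \eqref{eq:H} in the second.
\end{proof}

\subsection{}
Hypothesis \eqref{proper} is needed only for the next step.

\begin{lemma}\label{count}
$G_{N_\varphi}=G$.
\end{lemma}

\begin{proof}
Let $V_J\subseteq V$ be the locus where $s_j$ vanishes exactly for $j\in J$. By (a), $\pi$
is an isomorphism over the dense open set $V_\emptyset$. Let $\widetilde V$ be the closure
of $\pi^{-1}(V_\emptyset)$.

For $J\ne\emptyset$, a fiber of $\pi$ over $V_J$ is a fiber of $Y\to\Abb^n$ over a point of
a $\Tbb$-orbit of dimension $n-|J|$. The preimage of this orbit lies in
$Y\smallsetminus\Tbb$, so it has dimension less than $n$, and $\Tbb$ permutes the fibers
over the orbit transitively. These fibers thus have dimension less than $|J|$, and
\eqref{proper} gives $\dim\pi^{-1}(V_J)<d$.

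Hence $\widetilde V$ is the only $d$-dimensional subvariety of $W$, and $s^![\cY]$ is a
multiple of $[\widetilde V]$. As $\pi_*s^![\cY]=s^*[E]=[V]$, we have
$s^![\cY]=[\widetilde V]$. Finally, $\psi=\varphi\circ\pi$ over $V_\emptyset$, so
$(\pi,\psi)$ maps $\widetilde V$ properly and birationally onto $\Gamma$. The claim follows
from the projection formula.
\end{proof}

The families $G_F$ and $R_F\cap[V]$ both satisfy \eqref{eq:rec}, so they coincide. For
$F=N_\varphi$ this is \eqref{eq:class}, by Lemma~\ref{count}. The integral in
\eqref{eq:poly} is $h^dR_{N_\varphi}(tX_1/h,\dots,tX_n/h)$. Its coefficient of $t^\ell$ is
$h^{d-\ell}$ times the part of degree $\ell$ of $R_{N_\varphi}$, and by \eqref{eq:class} this
evaluates to $\gamma_\ell$. Theorem~\ref{main1} is proved.\qed

%%%

\section{Proof of Theorem~\ref{main2}}\label{pf2}

Let $T$ be a simplex of rank $q$, with finite vertices $w_0,\dots,w_q$, and let $T_k$ be
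its face spanned by $w_0,\dots,w_k$ and the directions $e_j$, $j\in I(T)$. Then
$\eps_{T_0}=X_T$. For $k\ge1$ we have $\eps_{T_k}=0$, and $T_{k-1}$ is the only facet of
$T_k$ that misses $w_k$. Lemma~\ref{integral}, applied to $T_q,\dots,T_0$ in turn, gives
\[
R_T=\frac{\delta(w_1,T_0)\cdots\delta(w_q,T_{q-1})\,X_T}
{(1+w_0\cdot X)\cdots(1+w_q\cdot X)}.
\]
The product of the successive lattice heights is $\Vol(T)$, and each $w_k\cdot X$ acts as
zero. Thus $R_T\cap[V]=\Vol(T)\,X_T\cap[V]$. Since $R_{N_\varphi}=\sum_TR_T$, the result
follows from \eqref{eq:class}.\qed

%%%

\section{The hypothesis on the divisors}\label{hyp}

\subsection{}
In \cite[\S2.2]{Amult}, one asks that monomial schemes become principal after successive
blow-ups with monomial centers of codimension~$2$. Two sufficient conditions are offered:
simple normal crossings on a nonsingular $V$, and divisors cut on any $V\subseteq\Pbb^r$ by
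a simple normal crossing divisor whose strata meet $V$ properly. In \cite{Asegre} the
divisors are assumed to have {\em regular crossings,\/} meaning that their local equations
form regular sequences. Each of these three conditions immediately implies \eqref{proper}.

In fact \eqref{proper} holds under any hypothesis that supports the argument of
\cite{Amult}. The hypothesis serves there only to guarantee the formula of \cite{Asegre}
for the Segre classes of monomial schemes. For $S=\bigcap_{j\in J}X_j$, after push-forward
to $V$, that formula reads
\[
s(S,V)=\prod_{j\in J}\frac{X_j}{1+X_j}\cap[V].
\]
The right-hand side has no term of codimension less than $|J|$. If $S\neq\emptyset$, the
term of codimension $\codim_VS$ on the left is a positive combination of components of $S$
\cite[\S4.3]{IT}, and so is nonzero on a projective $V$. The formula therefore forces
\eqref{proper}.

\subsection{}
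A dimension condition of this kind must be understood as part of the hypothesis of
\cite{Amult}, since principalizability alone is not enough. Consider the three concurrent
lines in $\Pbb^2$ defined by $s_1=x$, $s_2=y$, $s_3=x+y$. Blowing up $X_1\cap X_2$ produces
a simple normal crossing divisor, after which Goward's algorithm principalizes every
monomial scheme. Yet $\varphi=(s_1:s_2:s_3)$ maps $\Pbb^2$ to a line, so $\gamma_2=0$,
whereas the integral in \eqref{eq:poly} evaluates to $1+t+t^2$.

%%%

\end{document}
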